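\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Oe}{\Omega_e^\ve}
\newcommand{\Ot}{\tilde\Omega^\ve}
\newcommand{\T}{\mathcal T^\ve}
\newcommand{\E}{\mathcal E_\ve}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Homogenisation of a signalling process with surface diffusion,\\ uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
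\maketitle

\begin{abstract}
Ptashnyk and Venkataraman showed that a bulk-surface model of cell signalling converges to a two-scale system as the cell size $\ve$ tends to zero. Their result holds on bounded time intervals, in dimensions two and three, and gives no rate. We extend it to every dimension and obtain the optimal rate $\ve$ for regular data. Our main result is that convergence, with the same rate, is uniform on the whole time axis if the cells conserve their receptors and proteins and the rates satisfy detailed balance, exactly or approximately. The initial data may be large and need not be bounded away from zero. The condition on the rates cannot be dropped: we construct positive rates for which the two-scale model fails after a time of order $\log(1/\ve)$, although it is exact initially.
\end{abstract}

\noindent\textbf{Key words.} Receptor-ligand interactions, homogenisation, bulk-surface problems, uniform in time error estimates, detailed balance

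\noindent\textbf{AMS subject classifications.} 35B27, 35B40, 35K57, 92C37

\section{Introduction}
Cells in a tissue communicate through ligands, which diffuse between them and bind to receptors on their membranes. Binding is fast, whereas the response of the tissue develops over many binding cycles. A tissue level model is therefore most useful if it remains accurate for times much longer than the reaction times.

Ptashnyk and Venkataraman \cite{PV} proposed a model which couples extracellular diffusion, reactions and diffusion on the membranes, and an intracellular messenger. For $d=2,3$ they proved bounds independent of the cell size $\ve$, and convergence to a two-scale system on each fixed time interval. Related limits are derived in \cite{MP,GP} and, recently, in \cite{BJRW}. Error estimates for other two-scale reaction-diffusion systems on bounded intervals are given in \cite{FMP,MvN,Rei}, and intervals that grow as $\ve\to0$ are considered for a pseudo-parabolic system in \cite{VVM}. For dissipative systems with oscillating coefficients there are bounds of the form $C\ve e^{Ct}$ for trajectories, together with convergence of attractors \cite{FV,EZ}. Exponential bounds say little about the simulations in \cite{PV}, where the dimensionless rates reach $6\cdot10^3$ and the final time is $250$. For a single cell with one binding reaction, boundedness in all dimensions and convergence to equilibrium are shown in \cite{CET}. Long-time error estimates for the shadow limit, under stability hypotheses on the linearisation, are obtained in \cite{KMM}. We know of no earlier estimate that is uniform in time for a nonlinear two-scale limit of the present type.

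In this work we determine for how long the two-scale model is valid.
\begin{itemize}
\item For all kinetics admitted in \cite{PV} and every $d\ge2$, the error on a bounded interval is controlled by the initial error and by the homogenisation error of one linear heat equation. The latter tends to zero, and is $O(\ve)$ for regular data (Theorem~\ref{thm:finite}).
\item If the cells conserve their receptors and proteins, and the rates are at or near detailed balance, the same estimate holds on $[0,\infty)$ (Theorem~\ref{thm:main}). This covers all constant positive rates. No stability hypothesis is imposed on the solution, and the order $\ve$ is optimal.
\item For general space dependent rates, convergence uniformly in time is false, even without production or decay. In this class the time of validity has exact order $\log(1/\ve)$ (Theorem~\ref{thm:counter}).
\end{itemize}

The main difficulty is that each cell has two conserved quantities of its own. The limit system thus has an infinite dimensional family of equilibria, and the cell variables have no compactness in the macroscopic variable. Moreover, the equilibria degenerate in cells with few receptors, so the quadratic form associated with the entropy is not equivalent to the $L^2$-norm. We show that all cells approach equilibrium at a common speed. We then construct a modified quadratic form, with bounded weights, which controls the difference of the two solutions.

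Several tools are borrowed. The polynomial energies of Section~\ref{sec:wp} are due to Morgan and Tang \cite{MT}, and we use the entropy method as in \cite{DF}. The linear estimate adapts the duality and resolvent arguments of \cite{Gri,Sus,MS} to our geometry; nonlinear errors are bounded by linear operator errors also in \cite{CS}. Combining a finite time estimate with stability at large times is a strategy from numerical analysis \cite{HR}.

Section~\ref{sec:model} recalls the two models, and Section~\ref{sec:wp} contains the a priori estimates. Sections~\ref{sec:finite} and~\ref{sec:uniform} treat bounded and unbounded time intervals, respectively. The examples are in Section~\ref{sec:sharp}. Auxiliary inequalities and the proofs of two linear estimates are collected in the Appendix.

\section{Microscopic and macroscopic models}\label{sec:model}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain and $Y=(0,1)^d$. The reference cell $Y_i$ is a domain with $\overline Y_i\subset Y$ and connected Lipschitz boundary $\G$. Put $Y_e=Y\setminus\overline Y_i$ and $\theta=|Y_e|$. For $\ve\in(0,1]$ let $\Xi^\ve=\{\xi\in\mathbb Z^d:\ve(Y+\xi)\subset\Omega\}$ and
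\[
\Ot=\bigcup_{\xi\in\Xi^\ve}\ve(Y+\xi),\qquad
\G^\ve=\bigcup_{\xi\in\Xi^\ve}\ve(\G+\xi),\qquad
\Oe=\Omega\setminus\bigcup_{\xi\in\Xi^\ve}\ve(\overline Y_i+\xi).
\]
The unfolding operator is $\T\phi(x,y)=\phi(\ve[x/\ve]+\ve y)$ for $x\in\Ot$.

The state of a cell is $U=(U_f,U_b,U_d,U_a,U_i)=(r_f,r_b,p_d,p_a,c_i)$. Its components are the free and bound receptors and the inactive and active proteins on $\G$, and the messenger in $Y_i$. A cell exposed to a ligand concentration $g$ on $\G$ evolves according to
\begin{equation}\label{cell}
\begin{aligned}
\partial_tr_f-D_f\Delta_\G r_f&=F_f(r_f,r_b)-G_e-d_fr_f&&\text{on }\G,\\
\partial_tr_b-D_b\Delta_\G r_b&=G_e-G_d-d_br_b&&\text{on }\G,\\
\partial_tp_d-D_d\Delta_\G p_d&=F_d(p_d)-G_d-d_dp_d&&\text{on }\G,\\
\partial_tp_a-D_a\Delta_\G p_a&=G_d-G_i-d_ap_a&&\text{on }\G,\\
\partial_tc_i-\nabla_y\cdot(D_i\nabla_yc_i)&=F_i(c_i)&&\text{in }Y_i,\\
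D_i\nabla_yc_i\cdot\nu&=G_i&&\text{on }\G,
\end{aligned}
\end{equation}
where
\[
G_e=a_e(y)g\,r_f-b_e(y)r_b,\qquad G_d=a_i(y)r_bp_d-b_i(y)p_a,\qquad G_i=\gamma_i(y)p_a-\kappa_i(y)c_i .
\]

We write the \emph{microscopic model} of \cite{PV} with each cell rescaled to unit size. The unknowns are the ligand concentration $c^\ve(t,x)$ in $\Oe$ and a function $U^\ve(t,x,y)$ which is constant in $x$ on each cube of $\Ot$. For each $x$, the function $U^\ve$ solves \eqref{cell} with $g=\T c^\ve$, and
\begin{equation}\label{micro}
\la\partial_tc^\ve,\phi\ra+\fa_\ve(c^\ve,\phi)=\int_{\Oe}F_e(c^\ve)\phi-\int_{\Ot\times\G}G_e\,\T\phi
\qquad\text{for all }\phi\in H^1(\Oe).
\end{equation}
Here $\fa_\ve(u,\phi)=\int_{\Oe}D_e(x,x/\ve)\nabla u\cdot\nabla\phi$. The last integral in \eqref{micro} is $\ve$ times the corresponding integral over $\G^\ve$.

In the \emph{macroscopic model}, $U(t,x,y)$ solves \eqref{cell} with $g=c(t,x)$ for a.e.\ $x\in\Omega$, and
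\begin{equation}\label{macro}
\theta\la\partial_tc,\phi\ra+\fa_0(c,\phi)=\theta\int_\Omega F_e(c)\phi-\int_{\Omega\times\G}G_e\,\phi
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Here $\fa_0(u,\phi)=\int_\Omega D^{\rm hom}\nabla u\cdot\nabla\phi$ and $D^{\rm hom}(x)\mathbf e_j=\int_{Y_e}D_e(x,y)(\mathbf e_j+\nabla_yw^j)\,dy$. The corrector $w^j(x,\cdot)\in H^1_{\rm per}(Y_e)$ has mean zero and satisfies $\int_{Y_e}D_e(\mathbf e_j+\nabla_yw^j)\cdot\nabla_y\psi=0$ for all $\psi\in H^1_{\rm per}(Y_e)$. The initial data of the two models are $(c_0^\ve,U_0^\ve)$ and $(c_0,U_0)$.

We use the spaces
\begin{gather*}
H=L^2(\G)^4\times L^2(Y_i),\qquad V=H^1(\G)^4\times H^1(Y_i),\\
\cH=L^2(\Oe)\times L^2(\Ot;H),\qquad \cV=H^1(\Oe)\times L^2(\Ot;V),
\end{gather*}
and measure the error by
\[
\E(t)=\|(c^\ve-c,\,U^\ve-U)(t)\|_{\cH}.
\]
A norm without subscript is an $L^2$-norm. The constants $C$ (large) and $\mu>0$ (small) may change from line to line and never depend on $\ve$.

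\begin{remark}[Geometry and initial data]
In \cite{PV} the set $\Xi^\ve$ is defined with $Y_i$ in place of $Y$. We follow the usual convention, which keeps the cells away from $\partial\Omega$ and guarantees the uniform extension property used there. The data in \cite{PV} are $c_0^\ve=c_0$ and products $u_1(x)u_2(x/\ve)$ of bounded functions for the cell variables. For these, $\E(0)\to0$ if the factors $u_1$ are continuous on $\overline\Omega$, and $\E(0)\le C\ve$ if they belong to $H^1(\Omega)$, by \eqref{unf2}. Some such regularity is needed to restrict $u_1$ to $\G^\ve$.
\end{remark}

\section{Well posedness and a priori estimates}\label{sec:wp}
The first assumption holds throughout. Its conditions on the kinetics follow from those in \cite{PV}.

\begin{assumption}[Problem data]\label{ass:data}\leavevmode
\begin{itemize}
\item The coefficients $D_e\in C(\overline\Omega;L^\infty_{\rm per}(Y))$ and $D_i\in L^\infty(Y_i)$ are uniformly positive scalars or symmetric matrices. For $j=f,b,d,a$, the numbers $D_j>0$ and $d_j\ge0$ are constant.
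\item The rates $a_e,b_e,a_i,b_i,\gamma_i,\kappa_i\in L^\infty(\G)$ are nonnegative.
\item For nonnegative arguments, the $F_j$ are locally Lipschitz and grow at most linearly. Moreover $F_e(0),F_d(0),F_i(0)\ge0$ and $F_f(0,\cdot)\ge0$.
\item All initial data take values in a fixed interval $[0,M_0]$.
\end{itemize}
\end{assumption}

The second assumption is used only where stated.

\begin{assumption}[Conservative cells]\label{ass:cons}
$F_f=F_d=F_i=0$, all $d_j$ vanish, and $F_e(c)=k_0(c_\infty-c)$ with constants $k_0\ge0$ and $c_\infty>0$.
\end{assumption}

For $W\in H$ define the amounts of captured ligand, of receptor and of protein in a cell by
\[
n(W)=\int_\G(W_b+W_a)+\int_{Y_i}W_i,\qquad m_1(W)=n(W)+\int_\G W_f,\qquad m_2(W)=n(W)+\int_\G W_d .
\]
Write $m=(m_1,m_2)$. The total amounts of ligand in the two models are
\[
L^\ve(v,W)=\int_{\Oe}v+\int_{\Ot}n(W),\qquad L^0(v,W)=\int_\Omega\big(\theta v+n(W)\big).
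\]
Under Assumption~\ref{ass:cons}, testing with constants gives
\begin{equation}\label{conserve}
\partial_t\,m(U^\ve(t,x))=0,\qquad \frac{d}{dt}L^\ve(c^\ve,U^\ve)=k_0\int_{\Oe}(c_\infty-c^\ve),
\end{equation}
and likewise for the macroscopic model.

\begin{definition}
A solution of the microscopic model is a nonnegative weak solution which, for every $T>0$, is bounded on $(0,T)$ and lies in $L^2(0,T;\cV)\cap H^1(0,T;\cV')$. For the macroscopic model, $\cV$ is replaced by $H^1(\Omega)\times L^2(\Omega;V)$.
\end{definition}

\begin{theorem}\label{thm:bounds}
For every $d\ge2$ each model has a unique solution. On $(0,T)$ all components are bounded by a constant independent of $\ve$. Under Assumption~\ref{ass:cons} this constant is also independent of $T$. It depends on the rates only through their suprema.
\end{theorem}

In the proof we \emph{truncate} the system: each unknown $u$ in the reaction terms is replaced by $\min\{u_+,M\}$. The key estimate does not involve the ligand.

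\begin{lemma}\label{lem:Lp}
Let $U\ge0$ be a bounded solution of \eqref{cell}, truncated or not, with $g\ge0$ bounded and $U(0)\le M_0$. For each integer $p\ge2$,
\[
\sup_{t\le T}\|U(t)\|_{L^p}\le C_p\Big(1+\sup_{t\le T}\|U(t)\|_{L^1}\Big),
\]
where $C_p$ is independent of $g$, $M$ and $T$.
\end{lemma}

\begin{proof}
Following \cite{MT}, let $\Phi(u,v)=\sum_{k=0}^p\binom pk\Lambda^{k^2}u^kv^{p-k}$ with $\Lambda\ge1$. For $u,v\ge0$ we have $\Phi_u\ge\Phi_v\ge0$ and
\[
\nabla^2\Phi=p(p-1)\sum_{k=0}^{p-2}\binom{p-2}{k}u^kv^{p-2-k}
\begin{pmatrix}\Lambda^{(k+2)^2}&\Lambda^{(k+1)^2}\\ \Lambda^{(k+1)^2}&\Lambda^{k^2}\end{pmatrix}.
\]
Let $(u,v)$ be $(r_f,r_b)$ or $(p_d,p_a)$, with diffusivities $D,D'$ and right-hand sides $f,f'$. Choose $\Lambda$ such that $4DD'\Lambda^2>(D+D')^2$ for both pairs. Then
\[
D\Phi_{uu}|\nabla u|^2+(D+D')\Phi_{uv}\nabla u\cdot\nabla v+D'\Phi_{vv}|\nabla v|^2\ge\mu\big(|\nabla u^{p/2}|^2+|\nabla v^{p/2}|^2\big).
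\]
Both $f$ and $f+f'$ are at most $C(1+|U|)$. Hence
\[
\Phi_uf+\Phi_vf'=(\Phi_u-\Phi_v)f+\Phi_v(f+f')\le C(1+|U|^p).
\]
The energy $I=\int_\G[\Phi(r_f,r_b)+\Phi(p_d,p_a)]+\int_{Y_i}c_i^p$ therefore satisfies
\[
I'+I+\mu\sum_j\|\nabla U_j^{p/2}\|^2\le C\Big(1+\sum_j\|U_j^{p/2}\|^2+\|c_i^{p/2}\|^2_{L^2(\G)}\Big).
\]
By the trace and interpolation inequalities, the right-hand side is at most $\mu\sum_j\|\nabla U_j^{p/2}\|^2+C(1+\|U\|_{L^1}^p)$. Integration in time gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We treat the microscopic model; the other proof is the same. The truncated reactions are bounded and globally Lipschitz, so the contraction principle gives a unique global weak solution. It is bounded on bounded intervals by Lemma~\ref{lem:sup}. Where a component is negative, its source terms are nonnegative. Testing with negative parts thus shows that the solution is nonnegative.

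Adding the equations \eqref{cell} gives $\frac d{dt}\|U^\ve\|_{L^1}\le C(1+\|U^\ve\|_{L^1})$ in each cell. By Lemma~\ref{lem:Lp}, $U^\ve(t,x,\cdot)$ is bounded in $L^{d+2}$, uniformly in $t\le T$, $x$, $\ve$ and $M$. Since $-G_e\le Cr_b^\ve$, testing \eqref{micro} with $1$ bounds $c^\ve(t)$ in $L^1$.

Now apply Lemma~\ref{lem:sup} on the intervals $((t-1)_+,t)$, in the following order. First apply it to $c^\ve$, after removing the linear growth of $F_e$ by an exponential factor. Then apply it to $r_f^\ve,r_b^\ve,p_d^\ve$ and $c_i^\ve$, whose sources now have positive parts bounded in $L^{d+2}$. Finally apply it to $p_a^\ve$. This gives a bound independent of $\ve$ and $M$, so the truncation is inactive for large $M$. Any two bounded solutions solve a common truncated problem, which proves uniqueness.

The time $T$ entered only through the $L^1$-bounds. Under Assumption~\ref{ass:cons} these are uniform in time: by \eqref{conserve}, $\|U^\ve\|_{L^1}\le m_1+m_2\le C$ and $\frac d{dt}L^\ve\le k_0(C-L^\ve)$.
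\end{proof}

\section{Convergence results on bounded time intervals}\label{sec:finite}
Let $A_\ve$ and $A_0$ be the self-adjoint operators on $L^2(\Oe)$ and $L^2(\Omega)$ given by the forms $\fa_\ve+(\cdot,\cdot)$ and $\theta^{-1}\fa_0+(\cdot,\cdot)$. Let $P$ be the extension operator of Appendix~\ref{app:A}, and $J=\theta P^*:L^2(\Omega)\to L^2(\Oe)$. We define
\[
\delta_\ve=\ve+\int_0^\infty\|e^{-tA_\ve}J-e^{-tA_0}\|_{L^2(\Omega)\to L^2(\Oe)}\,dt+\sup_{t\ge0}\|e^{-tA_\ve}c_0-e^{-tA_0}c_0\|_{L^2(\Oe)},
\]
where restrictions to $\Oe$ are understood. This number depends only on $\ve$, the geometry, $D_e$ and $c_0$. We call the data \emph{regular} if
\begin{equation}\label{regular}
D_e\in C^{0,1}(\overline\Omega;L^\infty(Y)),\qquad c_0\in H^1(\Omega),\qquad \|u\|_{H^2(\Omega)}\le C\|A_0u\|\quad\text{for }u\in D(A_0).
\end{equation}
The last condition follows from the first if $\Omega$ is convex or of class $C^{1,1}$ \cite[Chapters 2 and 3]{Grisvard}. The next lemma is proved in Appendix~\ref{app:B}.

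\begin{lemma}\label{lem:linear}
We have $\delta_\ve\to0$ as $\ve\to0$. For regular data, $\delta_\ve\le C\ve$.
\end{lemma}

Equation \eqref{macro} reads $\partial_tc+A_0c=h$, with the bounded function $h=c+F_e(c)-\theta^{-1}\int_\G G_e$. Let $z$ solve $\partial_tz+A_\ve z=Jh$ with $z(0)=c_0$, and put
\begin{equation}\label{defw}
w=(v,W)=(c^\ve-z,\,U^\ve-U),\qquad \rho(t)=\delta_\ve\big(1+\|\nabla z(t)\|+\|\nabla c(t)\|\big).
\end{equation}
Square brackets, as in $[G_e]$, denote the microscopic value of a reaction term minus its macroscopic value. In the next lemma the constants depend on $T$ only through the bound of Theorem~\ref{thm:bounds}.

\begin{lemma}\label{lem:consist}
On $(0,T)$ we have $\|z-c\|_{L^2(\Oe)}\le C\delta_\ve$ and $\|\T z-c\|_{L^2(\Ot\times\G)}\le C\rho$. The integral of $\rho^2$ over any subinterval of length at most one is bounded by $C\delta_\ve^2$. Moreover,
\begin{equation}\label{erreq}
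\la\partial_tv,\phi\ra+\fa_\ve(v,\phi)=\int_{\Oe}[F_e]\phi-\int_{\Ot\times\G}[G_e]\,\T\phi+\la R,\phi\ra,\qquad |\la R,\phi\ra|\le C\rho\|\phi\|_{H^1(\Oe)}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Duhamel's formula. For the second, write $\T z-c=\T(z-c)+(\T c-c)$ and use \eqref{unf1}, \eqref{unf2} and the trace inequality in $Y_e$. The bound for $\rho$ follows from the energy estimates for $z$ and $c$. Subtracting the equation for $z$ from \eqref{micro} gives \eqref{erreq} with
\[
\la R,\phi\ra=\int_{\Oe}(z-c)\phi+\Big(\int_{\Oe}f\phi-\theta\int_\Omega fP\phi\Big)+\int_{\Ot\times\G}G_e(P\phi-\T\phi)+\int_{(\Omega\setminus\Ot)\times\G}G_eP\phi .
\]
Here $f=c+F_e(c)$, and $G_e$ takes its macroscopic value, which is bounded. The second and fourth terms are estimated by \eqref{mean}, and the third by \eqref{unf2}.
\end{proof}

\begin{theorem}\label{thm:finite}
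For every $d\ge2$ and $T>0$,
\[
\sup_{0\le t\le T}\E(t)\le C_T\big(\E(0)+\delta_\ve\big).
\]
Under Assumption~\ref{ass:cons} one can take $C_T=Ce^{CT}$.
\end{theorem}

\begin{proof}
Test \eqref{erreq} with $v$. Test the difference of the cell systems with $W$, integrate over $\Ot$ and add. The reactions are Lipschitz on the range of the solutions, and $\T c^\ve-c=\T v+(\T z-c)$. The traces of $\T v$ and $W_i$ are estimated by \eqref{unf1} and the inequality $\|\psi\|^2_{L^2(\G)}\le\eta\|\nabla_y\psi\|^2+C_\eta\|\psi\|^2$, valid in $Y_e$ and in $Y_i$. For small $\eta$ we obtain
\[
\frac d{dt}\|w\|_{\cH}^2+\mu\|w\|_{\cV}^2\le C\|w\|_{\cH}^2+C\rho^2 .
\]
Gronwall's inequality gives $\|w(t)\|_\cH\le C_T(\E(0)+\delta_\ve)$. Finally, $\E\le\|w\|_\cH+C\delta_\ve$.
\end{proof}

\section{Convergence uniformly in time}\label{sec:uniform}
Fix constants $K_e,K_d,K_i>0$. The rates satisfy \emph{detailed balance} with these constants if the number
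\[
\tau=\|b_e-K_ea_e\|_{L^\infty}+\|b_i-K_da_i\|_{L^\infty}+\|\kappa_i-K_i\gamma_i\|_{L^\infty}
\]
vanishes. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let Assumptions~\ref{ass:data} and~\ref{ass:cons} hold. Suppose that none of $a_e,a_i,\gamma_i$ vanishes almost everywhere, and that $k_0+L^0(c_0,U_0)>0$. There are constants $\tau_0>0$ and $C$, independent of $\ve$ and of $b_e,b_i,\kappa_i$, such that $\tau\le\tau_0$ implies
\[
\sup_{t\ge0}\E(t)\le C\big(\E(0)+\delta_\ve\big).
\]
In particular, if $\E(0)\to0$, the microscopic solutions converge uniformly on $[0,\infty)$. For regular data with $\E(0)\le C\ve$, the error is at most $C\ve$ for all times.
\end{theorem}

\begin{remark}[Scope]
The condition on $k_0+L^0$ excludes only a tissue that never contains ligand. The kinetics simulated in \cite[Section 7]{PV} satisfy Assumption~\ref{ass:cons} with $\tau=0$. Those simulations supply ligand through a Dirichlet condition, which we do not treat. We keep the no-flux condition of the convergence theorem in \cite{PV}, and allow a distributed supply through $k_0$.
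\end{remark}

We assume the hypotheses of the theorem for the rest of this section, with $\tau\le\tau_0\le1$. All constants are now independent of time. The proof uses a coercivity estimate (Lemma~\ref{lem:coerc}) and the uniform relaxation of the cells (Lemma~\ref{lem:relax}).

Let $\alpha_1,\dots,\alpha_4$ be measurable functions on $\G$ with values in a fixed interval $[0,M]$. For $g\in L^2(\G)$ and $W\in V$ put
\begin{equation}\label{aff}
e_1=\alpha_1g+\alpha_2W_f-K_eW_b,\qquad e_2=\alpha_3W_b+\alpha_4W_d-K_dW_a,\qquad e_3=W_a-K_iW_i,
\end{equation}
and define $X,Z\ge0$ by
\begin{align*}
X^2&=\|\nabla W_d\|^2+\|\nabla W_a\|^2+\|\nabla W_i\|^2+\int_\G(a_ie_2^2+\gamma_ie_3^2)+m_2(W)^2,\\
Z^2&=X^2+\|\nabla W_f\|^2+\|\nabla W_b\|^2+\int_\G a_ee_1^2+m_1(W)^2 .
\end{align*}
It is essential that the next lemma needs no positive lower bound on the $\alpha_k$.

\begin{lemma}\label{lem:coerc}
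With constants independent of the $\alpha_k$,
\begin{equation}\label{coerc1}
\|W_d\|\le C\big(\|\alpha_3\|_{L^\infty}\|W_b\|+X\big),\qquad \|W\|_V\le C\big(\|g\|+Z\big).
\end{equation}
If $w=(v,W)\in\cV$, $g=\T v$, and the $\alpha_k$ also depend measurably on $x$, then
\begin{equation}\label{coerc2}
\|w\|_\cV^2\le C\Big(\|\nabla v\|^2+k_0\|v\|^2+\int_{\Ot}Z^2\,dx+\mathbf 1_{\{k_0=0\}}L^\ve(w)^2\Big).
\end{equation}
The analogous estimate holds on $\Omega$, with $g=v$ and $L^0$.
\end{lemma}

\begin{proof}
Let $\bar W_j$ be the mean of $W_j$, and $q_0=1+|Y_i|/(K_i|\G|)$. Write $\la\cdot\ra_e$ and $\la\cdot\ra_i$ for the averages over $\G$ with weights $a_e$ and $a_i$. Average $e_3$ with weight $\gamma_i$ and $e_2$ with weight $a_i$. The Poincar\'e and trace inequalities, and the definition of $m_2$, give
\[
\bar W_a-K_i\bar W_i=O(X),\qquad \bar W_d+q_0\bar W_a=O(X),\qquad
\la\alpha_3W_b\ra_i+\la\alpha_4\ra_i\bar W_d-K_d\bar W_a=O(X).
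\]
Hence $(K_d+q_0\la\alpha_4\ra_i)\bar W_a=\la\alpha_3W_b\ra_i+O(X)$, and the first estimate follows.

Put $s=1+q_0\la\alpha_3\ra_i/(K_d+q_0\la\alpha_4\ra_i)\in[1,C]$. The relations above give $n(W)=|\G|s\bar W_b+O(Z)$. By the definition of $m_1$, it follows that $\bar W_f=-s\bar W_b+O(Z)$. Averaging $e_1$, we find for every constant $\bar g$ that
\[
\big(K_e+s\la\alpha_2\ra_e\big)\bar W_b=\la\alpha_1\ra_e\,\bar g+O(Z+\|g-\bar g\|).
\]
The choice $\bar g=0$ gives the second estimate in \eqref{coerc1}, and hence \eqref{coerc2} for $k_0>0$.

We have also shown that $n(W)=\lambda\bar g+O(Z+\|g-\bar g\|)$ for some $\lambda\in[0,C]$. For $\bar g$ take the mean $\bar v$ of $v$ over $\Oe$. Since $\|\T v-\bar v\|_{L^2(\Ot\times\G)}\le C\|\nabla v\|$, integration in $x$ yields
\[
L^\ve(w)=\Big(|\Oe|+\int_{\Ot}\lambda\,dx\Big)\bar v+O\big(\|Z\|_{L^2(\Ot)}+\|\nabla v\|\big).
\]
As $\lambda\ge0$ and $|\Oe|\ge\theta|\Omega|$, this bounds $\bar v$ and proves \eqref{coerc2} for $k_0=0$. The proof on $\Omega$ is identical.
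\end{proof}

Next we describe the equilibria for $\tau=0$. Given $c\ge0$ and $m\in[0,\infty)^2$, there is a unique constant state $E(c,m)\ge0$ with masses $m$ such that
\[
c\,r_f=K_er_b,\qquad r_bp_d=K_dp_a,\qquad p_a=K_ic_i .
\]
Indeed, $r_b=cr_f/K_e$ and $p_a=m_2r_b/(|\G|(K_d+q_0r_b))$, so that $m_1=|\G|(r_f+r_b+q_0p_a)$ increases strictly from $0$ to $\infty$ with $r_f$. These formulas also show that $n(E(c,m))$ is continuous and nondecreasing in $c$, and at most $Cc$ for bounded $m$.

Put $U_\ve^*(x)=E(c_\ve^*,m(U_0^\ve(x)))$, where the constant $c_\ve^*$ is chosen as follows. If $k_0>0$, then $c^*_\ve=c_\infty$. If $k_0=0$, then $c_\ve^*$ is the unique solution of $L^\ve(c^*_\ve,U_\ve^*)=L^\ve(c_0^\ve,U_0^\ve)$. Define $(c^*,U^*)$ in the same way for the macroscopic model. Provided that
\begin{equation}\label{ligand}
k_0>0\qquad\text{or}\qquad L^\ve(c_0^\ve,U_0^\ve)\ge\tfrac12L^0(c_0,U_0),
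\end{equation}
we have $\mu\le c^*,c^*_\ve\le C$.

In the rest of this section, $o(1)$ denotes a quantity which is smaller than any prescribed number once $\tau_0$ is small enough and $t$ is large enough, uniformly in $\ve$ and $x$.

\begin{lemma}\label{lem:relax}
If \eqref{ligand} holds, then
\[
\|c^\ve(t)-c^*_\ve\|_{L^\infty(\Oe)}+\|U^\ve(t)-U_\ve^*\|_{L^\infty(\Ot;H)}=o(1).
\]
The same is true of $c-c^*$ and $U-U^*$ on $\Omega$.
\end{lemma}

\begin{proof}
Again the two proofs are the same. In this proof only, let $w=(v,W)=(c^\ve-c_\ve^*,U^\ve-U_\ve^*)$. By \eqref{conserve} we have $m(W)=0$, and $L^\ve(w)=0$ if $k_0=0$. In \eqref{aff} take $g=\T v$ and $(\alpha_k)=(U^*_{\ve,f},\,\T c^\ve,\,U^*_{\ve,d},\,r_b^\ve)$. Then
\[
e_1=\T c^\ve\,r_f^\ve-K_er_b^\ve,\qquad e_2=r_b^\ve p_d^\ve-K_dp_a^\ve,\qquad e_3=p_a^\ve-K_ic_i^\ve .
\]

\emph{The entropy.} Let $\bar U$ be the equilibrium state with ligand concentration $c^*_\ve$ and $\bar U_f=\bar U_d=1$. Put $S(u;\bar u)=(u+\tau_0)\big(\log\frac{u+\tau_0}{\bar u}-1\big)$ and
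\[
\mathsf H_x=\sum_j\int\big(S(U_j^\ve;\bar U_j)-S(U^*_{\ve,j};\bar U_j)\big),\qquad
\mathsf H=\int_{\Oe}\big(S(c^\ve;c^*_\ve)-S(c^*_\ve;c^*_\ve)\big)+\int_{\Ot}\mathsf H_x\,dx ,
\]
where the integrals in $\mathsf H_x$ are over $\G$ or $Y_i$. We claim that
\begin{equation}\label{Hbounds}
\mu\|W\|_H^2-C\tau_0^{1/2}\le\mathsf H_x,\qquad|\mathsf H_x|\le C\|W\|_H^{1/2},
\end{equation}
and that the same bounds hold for $\mathsf H$ and $\|w\|_\cH$. The function $u\log u$ is H\"older continuous with exponent $1/2$ on bounded sets. This gives the second bound and reduces the first to the case $\tau_0=0$. In that case we expand $S$ about $U^*_\ve$ and use $S''\ge\mu$. The linear terms add up to
\[
m_1(W)\log U^*_{\ve,f}+m_2(W)\log U^*_{\ve,d}=0 .
\]
If $U^*_{\ve,f}$ or $U^*_{\ve,d}$ is zero, then so is the corresponding mass. All species contributing to that mass then vanish identically, and are omitted from the computation. This proves the claim.

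\emph{Decay in the mean.} Differentiate $\mathsf H$ in time. Since the solution is bounded, the diffusion terms dissipate at least $\mu$ times the squared gradients. The first reaction contributes $-G_e\log(A/B)$, where $A=(\T c^\ve+\tau_0)(r_f^\ve+\tau_0)$ and $B=K_e(r_b^\ve+\tau_0)$. We have
\[
G_e=a_e(A-B)+O(\tau_0),\qquad |\log(A/B)|\le C(1+|\log\tau_0|),\qquad (A-B)\log(A/B)\ge\mu(A-B)^2 .
\]
The contribution is thus at most $-\mu a_ee_1^2+C\tau_0^{1/2}$. The terms with $G_d$, $G_i$ and $F_e$ are treated in the same way. By \eqref{coerc2} and \eqref{Hbounds},
\begin{equation}\label{Hdecay}
\mathsf H'\le-\mu\|w\|_\cV^2+C\tau_0^{1/2},\qquad\text{and so}\qquad \mathsf H'\le-\mu\mathsf H^4+C\tau_0^{1/2}.
\end{equation}
Any solution of $y'\le-\mu y^4+b$ on $(0,t)$ satisfies $y(t)\le C(t^{-1/3}+b^{1/4})$. Together with \eqref{Hbounds} and \eqref{Hdecay}, this gives
\[
\|w(t)\|_\cH^2+\int_{t-1}^t\|w\|_\cV^2\,ds=o(1).
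\]

\emph{Decay in every cell.} The sources in the equation for $v$ are $-k_0v$ and $-G_e=-a_ee_1+O(\tau_0)$. They are bounded, and are $o(1)$ in $L^2$ over $(t-1,t)$. Hence they are $o(1)$ in $L^{d+2}$. Lemma~\ref{lem:sup}, applied to $\pm v$, gives $\|v(t)\|_{L^\infty}=o(1)$.

Now differentiate $\mathsf H_x$ alone. The computation above yields
\[
\mathsf H_x'\le-\mu Z^2+C\tau_0^{1/2}+\int_\G G_e\log\frac{\T c^\ve+\tau_0}{c^*_\ve}\le-\mu Z^2+o(1).
\]
By \eqref{coerc1} and \eqref{Hbounds}, $\mathsf H_x'\le-\mu\mathsf H_x^4+o(1)$. The same comparison on $(t/2,t)$, followed by \eqref{Hbounds}, gives $\|W(t,x)\|_H=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to $w=(v,W)$ from \eqref{defw}, and put $\Theta=\E(0)+\delta_\ve$.

\emph{Step 1: conserved quantities.} By \eqref{conserve}, $\|m(W(t))\|_{L^2(\Ot)}\le C\Theta$ for all $t$. If $k_0=0$, the difference $\ell=L^\ve(c^\ve,U^\ve)-L^0(c,U)$ is constant in time. By Lemma~\ref{lem:consist} and \eqref{mean},
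\[
L^\ve(w)-\ell=\theta\int_\Omega c-\int_{\Oe}z+\int_{\Omega\setminus\Ot}n(U)=O(\rho).
\]
Integrating over $(0,1)$ and using Theorem~\ref{thm:finite}, we get $|\ell|\le C\Theta$. Hence $|L^\ve(w)|\le C(\Theta+\rho)$ for a.e.\ $t$. Since $\E\le C$ by Theorem~\ref{thm:bounds}, we may assume that $\Theta$ is small. Then \eqref{ligand} holds.

\emph{Step 2: linearisation.} Put $\alpha(x)=U^*_{\ve,f}(x)$, $\beta(x)=U_d^*(x)$ and $k=c^*_\ve/K_e$, so that $U^*_{\ve,b}=k\alpha$. Define $e_1,e_2,e_3,X,Z$ with $g=\T v$ and $(\alpha_1,\dots,\alpha_4)=(\alpha,c^*,\beta,k\alpha)$. We have the identities
\[
[G_e]=a_e\big(r_f^\ve(\T c^\ve-c)+cW_f\big)-b_eW_b,\qquad [G_d]=a_i\big(p_dW_b+r_b^\ve W_d\big)-b_iW_a .
\]
Consequently
\begin{equation}\label{remainder}
|[G_e]-a_ee_1|+|[G_d]-a_ie_2|+|[G_i]-\gamma_ie_3|\le C|\T z-c|+CQ\,(|\T v|+|W|),
\end{equation}
where $Q=|r_f^\ve-\alpha|+|c-c^*|+|p_d-\beta|+|r_b^\ve-k\alpha|+\tau_0$. As $Q$ is bounded, Lemma~\ref{lem:relax} gives $\|Q(t,x)\|_{L^{d+1}(\G)}=o(1)$. The spaces $H^1(\G)$, $H^1(Y_i)$ and $H^1(Y_e)$ map boundedly into $L^{2+2/d}(\G)$. H\"older's inequality therefore gives
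\begin{equation}\label{Qsmall}
\int_{\Ot\times\G}Q\,(|\T v|+|W|)^2\le o(1)\|w\|_\cV^2 .
\end{equation}

\emph{Step 3: a weighted energy.} For $\eta\in(0,1]$ put $\tilde\alpha=\alpha+\eta$, $\tilde\beta=\beta+\eta^2$ and
\[
\omega_f=\frac{c^*}{\tilde\alpha},\qquad\omega_b=\frac{K_e}{\tilde\alpha},\qquad\omega_d=\frac{c^*_\ve}{\tilde\beta},\qquad\omega_a=\frac{K_eK_d}{\tilde\alpha\tilde\beta},\qquad\omega_i=K_i\omega_a .
\]
The weights depend on $x$ only. For fixed $\eta$, the energy $\mathcal N=\|v\|^2+\sum_j\int_{\Ot}\omega_j\|W_j\|^2dx$ is equivalent to $\|w\|_\cH^2$, uniformly in $\ve$. Until $\eta$ is fixed, only the constants written $C_\eta$ depend on it.

Test \eqref{erreq} with $v$, and the equation for $W_j$ with $\omega_jW_j$. On the left-hand side, $[G_e]$, $[G_d]$ and $[G_i]$ are multiplied respectively by
\begin{align*}
\T v+\omega_fW_f-\omega_bW_b&=\tilde\alpha^{-1}(e_1+\eta\,\T v),\\
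\omega_bW_b+\omega_dW_d-\omega_aW_a&=K_e(\tilde\alpha\tilde\beta)^{-1}(e_2+\eta^2W_b+k\eta W_d),\\
\omega_aW_a-\omega_iW_i&=\omega_ae_3 .
\end{align*}
We replace the three reaction terms by $a_ee_1$, $a_ie_2$ and $\gamma_ie_3$, and estimate the remainders by \eqref{remainder} and \eqref{Qsmall}. Next we use $e(e+r)\ge\frac12(e^2-r^2)$ together with
\[
\frac{\eta^2}{\tilde\alpha}\le\eta,\qquad\frac{\eta^4}{\tilde\alpha\tilde\beta}\le\eta,\qquad\frac{\eta^2}{\tilde\alpha\tilde\beta}\le\frac\eta{\tilde\beta}.
\]
Note also that $\omega_f,\omega_b\ge\mu$, that $\omega_d,\omega_a,\omega_i\ge\mu/\tilde\beta$, and that $[F_e]=-k_0v-k_0(z-c)$. Put
\[
\mathcal D=\|\nabla v\|^2+k_0\|v\|^2+\int_{\Ot}\big(Z^2+\tilde\beta^{-1}X^2\big)dx .
\]
The mass terms in $\mathcal D$ are at most $C_\eta\Theta^2$ by Step 1. We arrive at
\begin{equation}\label{energy}
\mathcal N'+\mu\mathcal D\le C\eta\Big(\|w\|_\cV^2+\int_{\Ot}\tilde\beta^{-1}\|W_d\|^2dx\Big)+C_\eta\big(\Theta^2+\rho\|w\|_\cV+o(1)\|w\|_\cV^2\big).
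\end{equation}

\emph{Step 4: conclusion.} The first estimate in \eqref{coerc1} gives $\tilde\beta^{-1}\|W_d\|^2\le C(\beta\|W_b\|^2+\tilde\beta^{-1}X^2)$. Combined with \eqref{coerc2} and Step 1, this shows that
\[
\|w\|_\cV^2+\int_{\Ot}\tilde\beta^{-1}\|W_d\|^2dx\le C(\mathcal D+\Theta^2+\rho^2),
\]
with $C$ independent of $\eta$. First fix $\eta$ so small that the resulting term $C\eta\mathcal D$ in \eqref{energy} can be absorbed. Then fix $\tau_0$ and $T_1$, independently of $\ve$, so that the $o(1)$ term can be absorbed for $t\ge T_1$. By Young's inequality,
\[
\mathcal N'+\mu\mathcal N\le C(\Theta^2+\rho^2)\qquad\text{for }t\ge T_1 .
\]
Theorem~\ref{thm:finite} gives $\mathcal N\le C\Theta^2$ on $[0,T_1]$. Since $\int_t^{t+1}\rho^2\le C\Theta^2$ for all $t$, this bound extends to $[0,\infty)$. The last two assertions of the theorem follow from Lemma~\ref{lem:linear}.
\end{proof}

\section{Optimality of the rate and breakdown of the macroscopic model}\label{sec:sharp}
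We begin with two elementary examples, both with regular data and $\E(0)=0$. Let $\Omega=(0,1)^d$ and $1/\ve\in\mathbb N+\frac12$. Then $\theta_\ve:=|\Oe|/|\Ot|$ satisfies $\ve/2\le\theta_\ve-\theta\le C\ve$.

\begin{remark}[The order $\ve$ is optimal]
Let Assumption~\ref{ass:cons} hold with $k_0=0$. Let all rates equal $1$, and take $c_0=1$ and $U_0=(1,0,0,0,0)$. Then $\theta_\ve(1-c^*_\ve)=|\G|c^*_\ve/(1+c^*_\ve)$, and $c^*$ solves the same equation with $\theta$. The root has a positive derivative with respect to $\theta$, so $c^*_\ve-c^*\ge\mu\ve$. Lemma~\ref{lem:relax} applies with every $\tau_0>0$, and gives $\liminf_{t\to\infty}\E(t)\ge\mu\ve$.
\end{remark}

\begin{remark}[General production terms cannot be allowed]
Take $F_e(c)=c$ and $b_e=1$, and let all other reaction terms vanish. Let $c_0=0$ and $U_0=(0,1,0,0,0)$. Then $c=|\G|\theta^{-1}\sinh t$, whereas the mean of $c^\ve$ is $|\G|\theta_\ve^{-1}\sinh t$. Thus $\E(t)\ge\mu\ve\sinh t$. In particular, the order in Theorem~\ref{thm:finite} is also optimal.
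\end{remark}

It remains to ask whether Assumption~\ref{ass:cons} suffices without the condition on $\tau$. For regular data with $\E(0)\le C\ve$, Theorem~\ref{thm:finite} gives convergence on $[0,\mu\log(1/\ve)]$. The next result shows that this order of time cannot be improved.

\begin{theorem}\label{thm:counter}
Let $\Omega=(0,1)^2$, and let $Y_i$ be a disc centred in $Y$. Let all $F_j$ and $d_j$ vanish. There are diffusivities independent of $x$, continuous positive rates, and a stationary macroscopic solution $(c^*,U^*(y))$ with $c^*$ constant, with the following property. If both models start from $(c^*,U^*)$, so that the data are regular and $\E(0)=0$, then
\[
\sup_{0\le t\le C\log(1/\ve)}\E(t)\ge\mu\qquad\text{for all sufficiently small }\ve\text{ with }1/\ve\in\mathbb N .
\]
\end{theorem}

The mechanism is a cell which captures less ligand when more is offered. Non-monotone responses away from detailed balance are familiar for finite Markov models, see e.g.\ \cite{Mah}.

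\begin{proof}
Call a function \emph{symmetric} if it is invariant under both reflections $y_k\mapsto1-y_k$. Symmetric functions on $\G$ are functions of a variable $s\in[0,2]$, proportional to arc length on a quarter circle. Take $D_i=1$, and choose the surface diffusivities so that $D_j\Delta_\G=\partial_s^2$ for $j=f,b,d$, and $D_a\Delta_\G=M\partial_s^2$.

\emph{Step 1: a decreasing binding curve.} Replace $a_ip_d$ by a given function $k$, omit the equation for $p_d$, and let $g=c\in[1,2]$ be constant. Then \eqref{cell} becomes a linear system $\partial_tU=\cL_cU$ for four species. We first use rates built from Dirac masses $\boldsymbol\delta_s$, in the weak formulation on $[0,2]$:
\[
a_e=\boldsymbol\delta_1+M\boldsymbol\delta_2,\qquad b_e=b_i=M\boldsymbol\delta_0,\qquad k=M\boldsymbol\delta_1,\qquad\gamma_i=0,\qquad\kappa_i=1 .
\]
A stationary solution has $c_i=0$, and its other components are affine on $[0,1]$ and on $[1,2]$. The jump conditions determine it up to a factor. With $j=Mc/(1+Mc)$ and $l=(c+j)/M$, its values at $s=0,1,2$ are
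\[
r_f=(1+c+j,\ 1,\ 1-j),\qquad r_b=(l,\ l,\ l+j),\qquad p_a=(l,\ 2l,\ 2l).
\]
As $M\to\infty$, the ratio $n/m_1$ for this solution tends to $1/(5+c)$. Fix $M$ so that the ratio is smaller at $c=2$ than at $c=1$.

Now approximate the measures weakly by smooth positive symmetric functions, and let $\gamma_i$ be a small positive constant. The system is then cooperative and irreducible, conserves $m_1$, and has compact resolvent. By the Perron--Frobenius theory of positive semigroups \cite[C-III]{Nag}, $\cL_c$ has no spectrum in $(0,\infty)$, and $0$ is an algebraically simple eigenvalue. Its eigenvector $\Pi_c$, normalised by $m_1(\Pi_c)=1$, is positive, symmetric and smooth in $c$.

The maximum principle gives $c_i\le\gamma_i\max p_a$. So the vector $u$ of surface components of $\Pi_c$ satisfies $\|u'\|_{L^\infty}\le\|u''\|_{L^1}\le C\|u\|_{L^\infty}$ and $\|u\|_{L^1}\le C$. By interpolation it is uniformly Lipschitz. Along the approximation it therefore converges to the normalised solution above, uniformly in $s$ and $c$. Hence we can fix positive rates such that $N(c)=n(\Pi_c)$ satisfies $N(2)<N(1)$, and the first component of $\Pi_c$ is nonconstant for all $c\in[1,2]$. Choose $c^*\in(1,2)$ with $N'(c^*)<0$, and then $m^*>0$ with
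\begin{equation}\label{slope}
\theta+m^*N'(c^*)<0 .
\end{equation}
Put $(r_f^*,r_b^*,p_a^*,c_i^*)=m^*\Pi_{c^*}$.

\emph{Step 2: an unstable stationary solution.} The stationary equations show that $kr_b^*-b_ip_a^*$ has mean zero. Let $\pi$ solve $\pi''=kr_b^*-b_ip_a^*$ on $\G$. For a large constant $p_0$ put $p_d^*=p_0+\pi$ and $a_i=k/p_d^*$. The flux $G_e^*=(r_f^*)''$ has mean zero and does not vanish identically. Thus $(c^*,U^*)$ is a stationary macroscopic solution, whatever $D_e$ is.

Let $\cL$ be the linearisation of \eqref{cell} at $U^*$, with $g=c^*$ fixed. For $\phi\in H^1(Y_e)$ put
\[
B\phi=a_er_f^*\phi|_\G\,(-1,1,0,0,0),\qquad \ell_\lambda(\phi)=\int_{Y_e}\phi+n\big((\lambda-\cL)^{-1}B\phi\big).
\]
The constant $p_0$ enters $\cL$ only through the coefficient $a_ir_b^*=O(1/p_0)$ of $W_d$. Suppose first that this coefficient is replaced by zero. Then $\cL$ is triangular, with diagonal blocks $\cL_{c^*}$ and $D_d\Delta_\G$, and $\ell_\lambda$ is defined for all $\lambda>0$. Clearly $\ell_\lambda(1)\to\theta$ as $\lambda\to\infty$. Differentiating $\cL_c\Pi_c=0$ shows that $W=m^*\partial_c\Pi_{c^*}$ solves $-\cL_{c^*}W=B1$ with $m_1(W)=0$. Therefore $\ell_\lambda(1)\to\theta+m^*N'(c^*)$ as $\lambda\to0$. By \eqref{slope}, $\ell_\lambda(1)$ changes sign on a compact subinterval of $(0,\infty)$. The sign change persists for large finite $p_0$. We fix such a $p_0$, and $\lambda>0$ with
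\begin{equation}\label{eigen}
\ell_\lambda(1)=0 .
\end{equation}

\emph{Step 3: the choice of $D_e$.} Define $\chi,\psi\in H^1(Y_e)$, with mean zero, by
\[
\int_{Y_e}D_e\nabla\chi\cdot\nabla\phi=-\int_\G G_e^*\phi,\qquad\int_{Y_e}\nabla\psi\cdot\nabla\phi=\ell_\lambda(\phi)\qquad\text{for all }\phi\in H^1(Y_e).
\]
We claim that there is a symmetric scalar coefficient $D_e(y)$ such that
\begin{equation}\label{nondeg}
\ell_\lambda(\chi)\ne0 .
\end{equation}
Let $\chi_0$ correspond to $D_e=1$. Reflect $\chi_0$ and $\psi$ evenly across the sides of $Y$ that meet at $0$. The function $\chi_0$ is harmonic and nonconstant. Its first nonconstant Taylor term at $0$ is thus a nonzero multiple of $\operatorname{Re}(y_1+\mathrm iy_2)^{2p}$ for some $p\ge1$. Since $-\Delta\psi=1$, we have $\nabla\psi=-(\beta_1y_1,\beta_2y_2)+O(|y|^3)$ with $\beta_1+\beta_2=1$. The leading term of $\nabla\chi_0\cdot\nabla\psi$ is therefore nonzero on at least one axis. Take $D_e=1+\eta\operatorname{sign}(\nabla\chi_0\cdot\nabla\psi)$, which is symmetric. The derivative of $\ell_\lambda(\chi)$ at $\eta=0$ is $-\int_{Y_e}|\nabla\chi_0\cdot\nabla\psi|\ne0$. So \eqref{nondeg} holds for some small $\eta$.

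\emph{Step 4: reduction to one cell.} Consider the microscopic model with a single cell of unit size in the domain $Y$, and with ligand diffusivity $\ve^{-2}D_e$. Its solution with data $(c^*,U^*)$ is symmetric, by uniqueness. For $1/\ve\in\mathbb N$, rescaled copies of it therefore fit together to form the microscopic solution in $\Omega$.

From now on let $\cH=L^2(Y_e)\times H$ and $\cV=H^1(Y_e)\times V$. Let $w=(v,W)$ be the deviation of the one-cell solution from $(c^*,U^*)$. Then $\E=\|w\|_\cH$ and
\[
w'+\cA_\ve w=f+\mathcal Q(w),\qquad w(0)=0,\qquad\int_{Y_e}v+n(W)=0 .
\]
Here $\la f,(\phi,\Psi)\ra=-\int_\G G_e^*\phi$. The form of $\cA_\ve$ is $\ve^{-2}\int_{Y_e}D_e\nabla v\cdot\nabla\phi$ plus a form independent of $\ve$, which contains the diffusion in the cell and the linearised reactions. The term $\mathcal Q$ consists of the products $a_evW_f$ and $a_iW_bW_d$. The embeddings into $L^4(\G)$ give $\|\mathcal Q(w)\|_{\cV'}\le C\|w\|_\cH\|w\|_\cV$.

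Restricting the form to pairs with $v$ constant defines an operator $\cA_0$ with compact resolvent. Choose $\sigma\in(0,\lambda)$ such that $\zeta+\cA_0$ is injective whenever $\operatorname{Re}\zeta=\sigma$. Then, for small $\ve$,
\begin{equation}\label{resolv}
\|u\|_\cV\le C\|(\zeta+\cA_\ve)u\|_{\cV'}\qquad\text{for }u\in\cV,\ \operatorname{Re}\zeta=\sigma .
\end{equation}
Otherwise there are $\ve_k\to0$, $\zeta_k$ and $u_k=(v_k,W_k)$ with $\|u_k\|_\cV=1$ and $(\zeta_k+\cA_{\ve_k})u_k\to0$. Test with $u_k$. The real part gives $\|\nabla v_k\|\le C\ve_k$ and $\|u_k\|_\cH\ge\mu$. The imaginary part then bounds $\zeta_k$. By compactness, a subsequence converges in $\cH$ to a nonzero element of the kernel of some $\zeta+\cA_0$ with $\operatorname{Re}\zeta=\sigma$, which is impossible.

Let $A\ge0$ be the Neumann operator $-\nabla\cdot D_e\nabla$ in $Y_e$, so that $f=(A\chi,0)$. For $\operatorname{Re}\zeta=\sigma$ put $\chi_\zeta=\ve^2A(\ve^2\zeta+A)^{-1}\chi$. The spectral theorem gives
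\begin{equation}\label{chiz}
\|\chi_\zeta\|_{H^1}\le C\ve^2,\qquad\text{and hence}\qquad\|(\zeta+\cA_\ve)(\chi_\zeta,0)-f\|_{\cV'}\le C\ve^2 .
\end{equation}

\emph{Step 5: departure from the stationary solution.} Put $T_\ve=1+2\sigma^{-1}\log(1/\ve)$. Suppose that $\eta_\ve=\sup_{t\le T_\ve}\|w(t)\|_\cH\to0$ along a sequence $\ve\to0$. Let $\vartheta(t)=\min\{1,(T_\ve-t)_+\}$ and $u=\vartheta w$. Then
\[
u'+\cA_\ve u=\vartheta f+F,\qquad F=\vartheta\mathcal Q(w)+\vartheta'w .
\]
Since $e^{-\sigma t}\le\ve^2$ on the support of $\vartheta'$,
\[
\|e^{-\sigma t}F\|_{L^2(0,\infty;\cV')}\le C\eta_\ve\big(\|e^{-\sigma t}u\|_{L^2(0,\infty;\cV)}+\ve^2\big).
\]
The Laplace transforms satisfy $(\zeta+\cA_\ve)\hat u=\hat\vartheta f+\hat F$. By \eqref{resolv} and \eqref{chiz}, we have $\|\hat u\|_\cV\le C(\ve^2|\hat\vartheta|+\|\hat F\|_{\cV'})$ on the line $\operatorname{Re}\zeta=\sigma$. Plancherel's theorem and absorption give
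\[
\|e^{-\sigma t}u\|_{L^2(0,\infty;\cV)}\le C\ve^2,\qquad\|e^{-\sigma t}F\|_{L^2(0,\infty;\cV')}\le C\eta_\ve\ve^2 .
\]
As $\lambda>\sigma$, a subsequence of $\ve^{-2}\hat u(\lambda)$ converges weakly in $\cV$ to some $(v^\circ,W^\circ)$. Moreover $\ve^{-2}\hat F(\lambda)\to0$ and $\hat\vartheta(\lambda)\to1/\lambda$.

We pass to the limit in the transformed equation at $\zeta=\lambda$. Testing with $(\phi,0)$ gives $v^\circ=\chi/\lambda+\mathrm{const}$. Testing with $\ve^{-2}(0,\Psi)$ gives $(\lambda-\cL)W^\circ=Bv^\circ$. Conservation of ligand gives $\int_{Y_e}v^\circ+n(W^\circ)=0$, that is, $\ell_\lambda(v^\circ)=0$. By \eqref{eigen} this means $\ell_\lambda(\chi)=0$, which contradicts \eqref{nondeg}.
\end{proof}

\appendix
\section{Extension, unfolding and a linear supremum bound}\label{app:A}
We recall some standard facts \cite{CSP,CDDGZ}. There is a linear extension operator $P:L^2(\Oe)\to L^2(\Omega)$ which acts cube by cube and maps $H^1(\Oe)$ into $H^1(\Omega)$. On each cube it satisfies $\|P\phi\|\le C\|\phi\|$ and $\|\nabla P\phi\|\le C\|\nabla\phi\|$. The Poincar\'e, Sobolev and Nash inequalities thus hold in $\Oe$ uniformly in $\ve$.

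Scaling, and the Poincar\'e and trace inequalities in each cube, give
\begin{gather}
\|\T\phi\|_{L^2(\Ot\times Y_e)}\le\|\phi\|,\qquad\|\nabla_y\T\phi\|_{L^2(\Ot\times Y_e)}\le\ve\|\nabla\phi\|\qquad\text{for }\phi\in H^1(\Oe),\label{unf1}\\
\|\T\Phi-\Phi\|_{L^2(\Ot\times\G)}+\|\T\Phi-\Phi\|_{L^2(\Ot\times Y)}\le C\ve\|\nabla\Phi\|\qquad\text{for }\Phi\in H^1(\Omega).\label{unf2}
\end{gather}
Combined with the trace estimate near $\partial\Omega$, the same argument gives
\begin{equation}\label{mean}
\Big|\int_{\Oe}\Phi-\theta\int_\Omega\Phi\Big|+\int_{\{x\in\Omega:\ \operatorname{dist}(x,\partial\Omega)\le3\sqrt d\,\ve\}}|\Phi|\le C\ve\|\Phi\|_{W^{1,1}(\Omega)} .
\end{equation}

In the next lemma, $(O,\varpi)$ is one of the pairs $(\G,d\sigma)$, $(Y_i,dy+d\sigma|_\G)$, $(\Omega,dx)$ and $(\Oe,dx+\ve\,d\sigma|_{\G^\ve})$. The form $\fa$ is the diffusion form of a species on $O$.

\begin{lemma}\label{lem:sup}
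Let $0<t\le1$. Let $v\in L^2(0,t;H^1(O))$ solve $\la\partial_tv,\phi\ra+\fa(v,\phi)=\int g\phi\,d\varpi$ for all $\phi\in H^1(O)$, where $g\in L^2(dt\,d\varpi)$. Then
\[
v(t)\le\min\big\{\|v(0)\|_{L^\infty},\,Ct^{-d/2}\|v(0)\|_{L^1}\big\}+C\|g_+\|_{L^{d+2}(dt\,d\varpi)} .
\]
\end{lemma}

\begin{proof}
For $g=0$ this follows from the maximum principle and from Nash's inequality \cite[Section 2.4]{Dav}. By linearity we may therefore assume that $v(0)=0$. Put $q=2+2/d$. The inequality $\int|\psi|\,d\varpi\le C\|\psi\|_{W^{1,1}(O)}$ and the Gagliardo--Nirenberg inequality give
\[
\int|\phi|^q\,d\varpi\le C\|\phi\|_{L^{2q-2}}^{q-1}\|\phi\|_{H^1}\le C\|\phi\|^{2/d}\|\phi\|_{H^1}^2 .
\]
So the norm of $L^q(dt\,d\varpi)$ is controlled by that of $L^\infty(0,t;L^2)\cap L^2(0,t;H^1)$. Let $a(k)$ be the $dt\,d\varpi$-measure of $\{v>k\}$. Testing with $(v-k)_+$ yields, for $h>k\ge0$,
\[
(h-k)\,a(h)^{1/q}\le\|(v-k)_+\|_{L^q}\le C\|g_+\|_{L^{d+2}}\,a(k)^{1-\frac1q-\frac1{d+2}} .
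\]
The last exponent exceeds $1/q$, and $a(0)\le C$. Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} gives $a(k)=0$ for $k=C\|g_+\|_{L^{d+2}}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:linear}}\label{app:B}
Let $\Sigma=-\frac12+\{\zeta:|\arg\zeta|\le3\pi/4\}$. Both semigroups are given by
\[
e^{-tA}=\frac1{2\pi\mathrm i}\int_{\partial\Sigma}e^{\lambda t}(\lambda+A)^{-1}d\lambda .
\]
For $\lambda\in\Sigma$ put $s=(1+|\lambda|)^{1/2}$. We consider two cases:
\begin{align*}
&\text{(a)}&u_\ve&=(\lambda+A_\ve)^{-1}Jh,&u&=(\lambda+A_0)^{-1}h,&N&=\|h\|;\\
&\text{(b)}&u_\ve&=(\lambda+A_\ve)^{-1}c_0,&u&=(\lambda+A_0)^{-1}c_0,&N&=s^{-1}\|c_0\|_{H^1}.
\end{align*}

\emph{Convergence.} For fixed $\lambda$, $Pu_\ve\rightharpoonup u$ in $H^1(\Omega)$, by the classical homogenisation of the Neumann problem \cite{All,CSP}. In case (a) this remains true if $u_\ve$ is computed from $h_\ve\rightharpoonup h$. Indeed, the extensions of the test functions $\phi_0(x)+\ve\phi_1(x,x/\ve)$ converge strongly in $L^2(\Omega)$ to $\phi_0$. By Rellich's theorem, the resolvents in case (a) therefore converge in operator norm. Dominated convergence, first in $\lambda$ and then in $t$, shows that the integral in $\delta_\ve$ tends to zero.

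Similarly, $\|e^{-tA_\ve}c_0-e^{-tA_0}c_0\|\to0$ for each $t$. If $c_0\in H^1(\Omega)$, these functions of $t$ are uniformly H\"older continuous and bounded by $Ce^{-t}$, so the convergence is uniform. General $c_0$ follows by density. Thus $\delta_\ve\to0$.

\emph{The rate.} Assume \eqref{regular}. We show that in both cases
\begin{equation}\label{resest}
\|u_\ve-u\|_{L^2(\Oe)}\le C\ve N/s .
\end{equation}
This suffices. In case (a), integration along $\partial\Sigma$ bounds the difference of the semigroups by $C\ve t^{-1/2}e^{-t/2}$. In case (b), integration along $t^{-1}+\partial\Sigma$ gives the bound $C\ve\|c_0\|_{H^1}$.

If $\ve s\ge1$, then \eqref{resest} follows from the spectral theorem. Indeed, $u_\ve$ and $u$ both lie within $CN/s^2$ of $0$ in case (a), and of $c_0/(1+\lambda)$ in case (b). So let $\ve s<1$. Put $k=-(1+\lambda)u$ in case (a), and $k=c_0-(1+\lambda)u$ in case (b). The spectral theorem and \eqref{regular} give
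\begin{equation}\label{ubounds}
\|u\|_{H^2}+s\|u\|_{H^1}+\|k\|+s^{-1}\|k\|_{H^1}\le CN .
\end{equation}

\emph{The corrector.} The periodic field $q^j=\mathbf 1_{Y_e}D_e(\mathbf e_j+\nabla_yw^j)-D^{\rm hom}\mathbf e_j$ has mean zero and is divergence free in $y$. Hence $q^j=\operatorname{div}_y\sigma^j$, with the skew matrix $\sigma^j_{pl}=\partial_l\Delta_y^{-1}q^j_p-\partial_p\Delta_y^{-1}q^j_l$. Both $w^j$ and $\sigma^j$ are Lipschitz functions of $x$ with values in $H^1$.

Let $\psi_\xi$ be the multilinear nodal basis of the grid $\ve\mathbb Z^d$. Call a node $\xi$ \emph{good} if $\operatorname{supp}\psi_\xi\subset\Omega$. For good $\xi$, let $p_\xi$ be the mean of $\nabla u$ over $\operatorname{supp}\psi_\xi$, and put
\[
w_\xi=\sum_jp_{\xi,j}\,w^j(\ve\xi,x/\ve),\qquad\sigma_\xi=\sum_jp_{\xi,j}\,\sigma^j(\ve\xi,x/\ve).
\]
Summing over the good nodes, we define
\[
u^1=u+\ve\sum\psi_\xi w_\xi,\qquad r=\mathbf 1_{\Oe}D_e(x,x/\ve)\nabla u^1-D^{\rm hom}\nabla u-\operatorname{div}\Big(\ve\sum\psi_\xi\sigma_\xi\Big).
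\]
Then $\|u^1-u\|\le C\ve\|\nabla u\|$. The last term in $r$ is divergence free and has compact support in $\Omega$. Hence $\fa_\ve(u^1,\phi)-\fa_0(u,P\phi)=\int_\Omega r\cdot\nabla P\phi$.

Let $K$ be a grid cube whose vertices are all good, and let $\xi_0$ be one of them. On $K$ we have $\sum\psi_\xi w_\xi=w_{\xi_0}+\sum\psi_\xi(w_\xi-w_{\xi_0})$, and likewise for $\sigma$. Replace $\nabla u$ by $p_{\xi_0}$, and the slow variable in the coefficients by $\ve\xi_0$. The terms of $r$ that contain no such differences then cancel, because $q^j=\operatorname{div}_y\sigma^j$. By Poincar\'e's inequality, $\|\nabla u-p_\xi\|_{L^2(K)}\le C\ve\|u\|_{H^2(3K)}$ for each vertex $\xi$, where $3K$ is the concentric cube of side $3\ve$. Together with the Lipschitz dependence on $x$, this gives $\|r\|_{L^2(K)}\le C\ve\|u\|_{H^2(3K)}$.

On any other cube, the norms of $r$ and $\nabla u^1$ are at most $C\|\nabla u\|_{L^2(3K\cap\Omega)}$. Let $O$ be the part of $\Omega$ covered by these cubes. By \eqref{ubounds}, and \eqref{mean} with $\Phi=|\nabla u|^2$,
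\begin{equation}\label{rbounds}
\|r\|_{L^2(\Omega\setminus O)}\le C\ve N,\qquad\|r\|_{L^2(O)}+\|\nabla u^1\|_{L^2(O\cap\Oe)}\le C(\ve/s)^{1/2}N .
\end{equation}

\emph{Energy and duality.} Let $\mathfrak b(v,\phi)=\fa_\ve(v,\phi)+(1+\lambda)\int_{\Oe}v\phi$ and $|\phi|_s=\|\nabla\phi\|+s\|\phi\|$. For $\lambda\in\Sigma$ we have $|\mathfrak b(\phi,\bar\phi)|\ge\mu|\phi|_s^2$. The function $e=u_\ve-u^1$ satisfies
\[
\mathfrak b(e,\phi)=\int_{\Oe}k\phi-\theta\int_\Omega kP\phi-\int_\Omega r\cdot\nabla P\phi-(1+\lambda)\int_{\Oe}(u^1-u)\phi .
\]
By \eqref{mean}, \eqref{ubounds} and \eqref{rbounds},
\begin{equation}\label{bres}
|\mathfrak b(e,\phi)|\le C\ve N|\phi|_s+C(\ve/s)^{1/2}N\|\nabla\phi\|_{L^2(O\cap\Oe)} .
\end{equation}
Since $\ve s<1$, the choice $\phi=\bar e$ gives $|e|_s\le C(\ve/s)^{1/2}N$. With \eqref{rbounds} it follows that
\begin{equation}\label{layer}
\|\nabla u_\ve\|_{L^2(O\cap\Oe)}\le C(\ve/s)^{1/2}N .
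\end{equation}
Finally take $\phi=(\lambda+A_\ve)^{-1}\bar e$, so that $\mathfrak b(e,\phi)=\|e\|^2$ and $|\phi|_s\le C\|e\|/s$. Because $\bar e=J(\theta^{-1}\mathbf 1_{\Oe}\bar e)$, estimate \eqref{layer} for case (a) applies to $\phi$, with $N=\theta^{-1}\|e\|$. Then \eqref{bres} gives $\|e\|\le C\ve N/s$. As $\|u^1-u\|\le C\ve N/s$, this proves \eqref{resest}.\qed

\end{document}
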